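# An Input-Optimal Online Algorithm for Metric Matching and Transportation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the online transportation problem, $k$ sites with integer capacities lie in a metric space, and each arriving request must be assigned at once to a site with spare capacity. Unit capacities give online metric bipartite matching. Let $\mu(S)$ be the largest ratio of tour length to diameter over subsets of the site set $S$. Nayyar and Raghvendra (FOCS'17) showed that every deterministic algorithm has competitive ratio $\Omega(\mu(S))$ on $S$, and that the Robust Matching algorithm achieves $O(\mu(S)\log^2 n)$, where $n$ is the total capacity.

For every fixed $\varepsilon>0$, we give a deterministic algorithm with competitive ratio $O(\mu(S)+k^{\varepsilon})$, in every metric space and for all capacities. Hence the optimal deterministic ratio is $\Theta(\mu(S))$ for every individual site set with $\mu(S)\ge k^{\varepsilon}$. An additive term cannot be avoided, even on a line.

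## 1 Introduction

A delivery service knows where its depots are long before it knows where its customers will be. How much it loses by committing to each order on arrival depends on the layout of those depots. It is therefore natural to ask for an online algorithm that is as good as possible for the given layout.

In the *online transportation problem* we are given a set $S$ of $k\ge2$ distinct sites in a metric space with distance $d$. Site $y$ has an integer capacity $b(y)\ge1$, and $n=\sum_y b(y)$. At most $n$ requests arrive one by one. Each must be irrevocably assigned to a site with spare capacity, at a cost equal to their distance. When all capacities are $1$, this is *online metric bipartite matching*. An algorithm is *$\alpha$-competitive on $S$* if its cost is always at most $\alpha\cdot\mathrm{OPT}$, where $\mathrm{OPT}$ is the cost of the best offline assignment. We consider deterministic algorithms in the adversarial model.

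Over all metric spaces, the optimal ratio for matching is $2n-1$ [8, 9]. For transportation, Harada and Itoh [6] obtained the first $O(k)$ bound. Its constant was improved by Arndt et al. [1], by Seth, Das and Raghvendra [14], and by Jeang [7]. These bounds can be far from the truth for a particular $S$. Nayyar and Raghvendra [10] introduced the parameter

$$\mu=\mu(S)=\max_{Y\subseteq S,\ |Y|\ge2}\frac{\mathrm{TSP}(Y)}{\mathrm{diam}(Y)},$$

which lies between $2$ and $k$. They proved that no deterministic algorithm beats $\Omega(\mu)$ on $S$, and that the Robust Matching (RM) algorithm of Raghvendra [12] is $O(\mu\log^2 n)$-competitive. In Euclidean space of fixed dimension $D\ge2$, the transportation algorithm of [14] has ratio $O(k^{1-1/D}\log^2 n)$, with the same logarithmic factor.

For the line, where $\mu=2$, Raghvendra [13] improved the analysis of RM to $O(\log n)$. Peserico and Scquizzato [11] proved a lower bound of $\Omega(\sqrt{\log n})$ there, so $O(\mu)$ is not always attainable. This leaves open whether the polylogarithmic loss has to *multiply* $\mu$.

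**Overview of the algorithm:** A request passes through a constant number of *stages*. Each stage groups the sites into *cells*, and later stages use cells with more sites around them. A stage runs RM to choose a cell, and a separate rule chooses a site in that cell. If RM would have to search too far, it passes the request on unresolved. The site chosen by one stage is the request seen by the next, and the last stage makes the real assignment.

### 1.1 Our Results and Techniques

**Theorem 1.** *For every integer $h\ge1$ there is a deterministic algorithm whose competitive ratio, for every site set $S$ and all capacities, is*

$$2^{O(h)}\left(\mu(S)+k^{1/h}\log^2k\right).$$

**Corollary 2.** *Let $0<\varepsilon\le1$. If $\mu(S)\ge k^\varepsilon$, then for all capacities the optimal deterministic competitive ratio on $S$ lies between $\mu(S)/2$ and $2^{O(1/\varepsilon)}\mu(S)$.*

This determines the ratio up to a constant for each such site set, with no assumption on the metric and no dependence on $n$. For example, $k$ evenly spaced sites on $k^{0.1}$ evenly spaced parallel segments across the unit square have ratio $\Theta(k^{0.1})$. Since $\mu=O(k^{1-1/D})$ in Euclidean space [5], the factor $\log^2n$ also disappears from the Euclidean bounds of [10, 14]. We do not determine the ratio when $\mu=k^{o(1)}$.

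Our starting point is the idea behind [13]. The dual weights of RM describe regions that have been searched and contain no free server. Such regions can be sorted into levels and charged to one optimal solution, even though they arise at different times. We combine this with three ingredients.

- **Search regions in any metric.** We replace the search intervals of [13] by the set where a dual potential lies above a cone. This set has no free server, and no edge of the offline matching enters it. As a result, each stage spends only $O(k^{1/h}\log k)$ times its offline cost on moving between cells (Section 3.3).

- **Paying for a tour once.** The lower bound $\Omega(\mu)$ forces one displaced request to visit many sites. We let the displaced requests in a cell share its tour, so that together they walk it only once (Section 3.2).

- **Cells with additive tours.** We cut the cells out of a minimum spanning tree so that their tour lengths add up correctly inside every ball (Section 3.1). The cells that are ever toured can be covered by balls whose total radius is proportional to the offline cost. This is the only way in which $\mu$ enters the bound.

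Several tools come from elsewhere. Displaced tokens that walk along a spanning tree appear in [6, 1]. Our rule for sharing a tour is a form of work stealing [2], and its endgame resembles the urn game in [4]. The centers of our cells form a density net in the sense of [3].

**Organization:** Section 2 recalls RM and describes the algorithm. Section 3 proves the properties of the cells, of the rule inside a cell, and of the dual weights. Section 4 combines them.

## 2 Background and Algorithm Details

RM works with unit servers in a metric $\delta$. It maintains an online matching $M$ and an offline matching $M^*$ that use the same servers. We write $w(\cdot)$ for total length and use the parameter $t=3$. The *net-cost* of an augmenting path $P$ is $3w(P\setminus M^*)-w(P\cap M^*)$.

For a new request, RM finds an augmenting path of minimum net-cost, breaking ties in favor of fewer edges. It augments $M^*$ along this path and joins the two ends of the path in $M$. The following hold after every request [12; 13, Sections 2 and 3.1].

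- **(I1)** There are dual weights $\pi$ with $\pi(r)+\pi(s)\le3\delta(r,s)$ for every request $r$ and server $s$, and $\pi(r)+\pi(s)=\delta(r,s)$ for $(r,s)\in M^*$.
- **(I2)** Every server has $\pi(s)\le0$. Free servers and requests that have not arrived have weight $0$.
- **(I3)** $w(M)$ is at most the sum of the net-costs of the chosen paths.

Let $a(r)$ be the distance from $r$ to the nearest free server when $r$ arrives.

**Lemma 3.** *At any time between requests there is a $3$-Lipschitz function $f\ge0$ that vanishes at all free servers and satisfies*

$$f(r)-f(s)\ge\delta(r,s)\qquad\text{for all }(r,s)\in M^*. \tag{1}$$

*Moreover:*

*(a) $w(M^*)\le3\sum_r\delta(r,o(r))$ for every injective assignment $o$ of the arrived requests to servers.*

*(b) $w(M)\le3\sum_r a(r)$.*

*(c) If $a(r)=0$, then RM matches $r$ to a server at the location of $r$.*

*Proof.* Put $f(x)=\min_s(3\delta(x,s)-\pi(s))$. This function is $3$-Lipschitz. By (I2) it is nonnegative and vanishes at free servers. We have $f(s)\le-\pi(s)$, and $f(r)\ge\pi(r)$ by (I1). This gives (1).

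For (a), sum (1). Since $f\ge0$ vanishes at free servers, the result is at most $\sum_r(f(r)-f(o(r)))$. Part (b) follows from (I3), because the edge to a nearest free server is an augmenting path. For (c), (I1) and (I2) show that all augmenting paths from a new request have nonnegative net-cost. So RM chooses a single edge of net-cost zero. ∎

**Notations:** All constants in $O(\cdot)$ are absolute, and logarithms are to base 2. Let $B(x,\rho)$ be the set of sites within distance $\rho$ of $x$. Put $K=k^{1/h}$. For $0\le i\le h$ and $x\in S$, define

$$\lambda_i(x)=\min\{\rho:\ |B(x,\rho)|\ge K^i\}.$$

Each $\lambda_i$ is $1$-Lipschitz, and $0=\lambda_0<\lambda_1\le\dots\le\lambda_h$. Also $\mathrm{diam}(S)\le2\lambda_h(x)$ for every $x$.

**Cells:** The next lemma is proved in Section 3.1.

**Lemma 4.** *For each $0\le i<h$, the sites can be partitioned into cells. Each cell $Q$ has a center $z(Q)\in S$, a path of length $T(Q)$ through its sites, and a scale $\sigma(Q)$, which is $0$ if $i=0$ and a power of two otherwise. They satisfy the following.*

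- ***(C1)** For every $y\in Q$, we have $d(y,z(Q))\le3\sigma(Q)$ and $\lambda_i(z(Q))\le\sigma(Q)\le4\lambda_i(y)$.*
- ***(C2)** No two cells have both the same center and the same scale. The balls $B(z,\lambda_i(z))$ of distinct centers are disjoint.*
- ***(C3)** For every $x\in S$ and $\rho>0$, the cells of scale at most $\rho$ that meet $B(x,\rho)$ have total path length $O(\mu\rho)$.*

Fix a representative $\hat Q\in Q$ for each cell. For distinct cells define

$$\delta(Q,Q')=d(\hat Q,\hat Q')+\sigma(Q)+\sigma(Q').$$

This is a metric on the cells. By (C1),

$$\mathrm{diam}(Q)\le6\sigma(Q),\qquad d(x,y)\le6\delta(Q,Q')\quad\text{for }x\in Q,\ y\in Q',\ Q\ne Q'. \tag{2}$$

Extend this metric by attaching to each cell $Q$ an *overflow node* $Q^\dagger$, using a pendant edge of length

$$p(Q)=\lambda_{i+1}(\hat Q)/100.$$

Note that $|p(Q)-p(Q')|\le\delta(Q,Q')/100$.

**Sweeping a cell:** The following rule chooses sites within one cell. It keeps a load for each site, and a site is *full* when its load equals its capacity. The rule receives *local requests*, which are located at sites of the cell, and *imports*, which have no location. It is called only when some site of the cell is not full. Serving a request at a site adds one to the load of that site.

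A local request at a non-full site is served there. Every other request activates a *token*. A local request at a full site evicts and activates a token parked at that site, if there is one. In all remaining cases a new token is created. The active token parks at a non-full site, and the request is served there.

A token may own an interval of the cell's path, beginning at the site where the token is parked. The *size* of an interval is its number of non-full sites. The active token acts as follows.

1. If it owns an interval of positive size, it walks to the first non-full site of that interval and discards the part before this site. Otherwise it gives up its interval, if any, and applies step 2 or 3.
2. The first token of the cell takes the part of the path that starts at the first non-full site. Any later token looks for an interval of maximum size $j$. If $j\ge2$, it takes the part that starts at the $(\lceil j/2\rceil+1)$-th non-full site, and the owner keeps the rest. In both cases it parks at the start of its new interval.
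3. If all intervals have size at most $1$, it parks at a non-full site that has received the fewest tokens through this step. It then owns no interval.

**The stages:** Move each request to a nearest site, and call the resulting stream $I_0$. For $0\le i\le h$, stage $i$ reads a stream $I_i$ of sites and immediately outputs one site for each input. Its outputs form $I_{i+1}$. Every stage keeps its own loads.

Stage $i<h$ uses the cells of Lemma 4. It runs RM in the metric $\delta$, with $\sum_{y\in Q}b(y)$ servers at each cell $Q$ and $n+1$ servers at each overflow node. On input $y\in Q$, it gives RM a request at $Q$.

- If RM returns a server at $Q$, the sweeping rule of $Q$ serves a local request at $y$.
- If RM returns a server at another cell $Q'$, the sweeping rule of $Q'$ serves an import.
- If RM returns a server at the overflow node of a cell $Q'$, possibly with $Q'=Q$, the stage outputs $\hat Q'$ and changes no load.

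In the first two cases the output is the site chosen by the sweeping rule. A cell has a free server exactly when it has a non-full site, so the rule can always be applied. By Lemma 3(c), the first case occurs whenever $Q$ has a non-full site.

Stage $h$ treats $S$ as a single cell and passes every input to the sweeping rule as a local request. Its path comes from a doubled minimum spanning tree and has length at most $2\mu\,\mathrm{diam}(S)$. The outputs of this stage respect the capacities, and we assign the original request to its output.

## 3 New Properties of the Algorithm

### 3.1 Construction of the Cells

*Proof of Lemma 4.* For $i=0$, make each site a cell and its own center. Now let $i\ge1$ and write $\lambda=\lambda_i$.

**Centers:** Scan the sites in nondecreasing order of $\lambda$. Select $z$ if $B(z,\lambda(z))$ is disjoint from the balls selected earlier. Then every site $u$ has a selected site $z(u)$ with

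$$\lambda(z(u))\le\lambda(u),\qquad d(u,z(u))\le2\lambda(u).$$

**Segments:** Root a minimum spanning tree of $S$. Call a site $c$ a *top* if it is the root or if its parent edge is longer than $\lambda(c)/8$. Delete the parent edges of all tops. Every component now has exactly one top. Since $\lambda$ is $1$-Lipschitz, each remaining edge has length at most $\lambda(v)/7$ for both of its endpoints $v$.

In each component take a closed walk from the top that uses every edge twice. Cut this walk into consecutive *segments*. A segment that starts at $u$ ends as soon as its length reaches $\lambda(u)/8$, and it is then called *complete*. The last segment may be incomplete, and a one-site component has a single trivial segment. A segment that starts at $u$ has length at most

$$\frac{\lambda(u)}8+\frac17\cdot\frac98\lambda(u)<\frac{\lambda(u)}2 .$$

**Cells:** Label this segment with the pair $(z(u),\sigma)$, where $\sigma$ is the power of two in $[\lambda(u),2\lambda(u))$. Assign each site to one segment that contains it. A cell consists of all sites assigned to segments with the same label, and this label gives its center and scale.

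A site $y$ of the segment has $d(y,z(u))\le\frac52\lambda(u)$ and $\lambda(y)\ge\lambda(u)/2$. This proves (C1), and (C2) holds by construction.

The path of a cell visits its segments one after another. A segment that starts at $u$ contributes at most $\lambda(u)/2+6\sigma\le13\lambda(u)$ to its length, including the move to the next segment.

**Proof of (C3):** All segments of the cells in question have $\lambda(u)\le\rho$ and lie in $Y=B(x,7\rho)$. Every subset of $Y$ has a tour of length at most $14\mu\rho$. It suffices to bound $\sum\lambda(u)$ over these segments.

The spanning tree edges with both ends in $Y$ weigh at most $\mathrm{TSP}(Y)$ in total, because replacing them by a tour of $Y$ keeps $S$ connected. Each edge is used twice. So the complete segments contribute at most $16\,\mathrm{TSP}(Y)$.

An incomplete segment ends at the top $c$ of its component and has $\lambda(u)\le\frac87\lambda(c)$. If there is only one such segment, it contributes at most $\rho$. Otherwise consider two tops $c\ne c'$. The tree path between them contains the parent edge of one of them, say $c'$. No edge on this path is longer than $d(c,c')$. Hence $\lambda(c')\le8d(c,c')$ and $\lambda(c)\le9d(c,c')$. Summing along a tour of these tops gives $\sum\lambda(c)\le126\mu\rho$. ∎

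The cells look sparse at distances up to the overflow threshold.

**Lemma 5.** *Let $X$ be a cell and let $0<\theta\le R\le16p(X)$. Any set of cells within $\delta$-distance $R$ of $X$, with pairwise distances at least $\theta/2$, has size $O(K(1+\log(R/\theta)))$.*

*Proof.* Each such cell $Q\ne X$ has $\sigma(Q)\le R$ and $d(\hat X,\hat Q)\le R$. By (C1), the ball $B(z(Q),\lambda_i(z(Q)))$ lies in $B(\hat X,5R)$. Since $5R<\lambda_{i+1}(\hat X)$, the latter ball has fewer than $K^{i+1}$ sites. By (C2), fewer than $K$ centers occur.

Two cells with the same center satisfy $\delta(Q,Q')\le4\sigma(Q)+4\sigma(Q')$. So for each center, at most one cell of the set has scale below $\theta/16$. The scales of the others are distinct powers of two in $[\theta/16,R]$. ∎

### 3.2 The Cost of Sweeping

**Lemma 6.** *Consider a cell of diameter $\Delta$ whose path has length $T$. Suppose it receives $m$ imports and $A(y)$ local requests at each site $y$. The number $q$ of tokens satisfies*

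$$q\le m+\sum_y\max\{A(y)-b(y),0\}.$$

*The total distance between local requests and the sites serving them is $0$ if $q=0$, and is at most $T+O(q\Delta\log k)$ otherwise.*

*Proof.* Suppose a local request at $y$ creates a token. Then $y$ is full, and every token that ever parked there has been evicted by a separate local request. So at least $b(y)$ local requests came to $y$ earlier. This proves the bound on $q$.

Once the first token exists, the intervals are disjoint and cover all non-full sites. Their sizes never increase. Step 1 discards every edge that it walks over, so its total cost is at most $T$. Each use of step 2 or 3 costs at most $\Delta$, and it remains to count these uses.

Consider the splits in step 2 for which the maximum size lies in $(2^{g-1},2^g]$. At the first of them there are at most $q$ intervals, all of size at most $2^g$. Each such split replaces an interval of size more than $2^{g-1}$ by two of size at most $2^{g-1}$. So there are at most $q$ such splits, and step 2 is used at most $1+q\lceil\log k\rceil$ times.

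When step 3 is first used, at most $\min\{q,k\}$ sites are non-full. Order them by the time at which they become full, putting last those that never do. The $j$-th site from the end receives tokens only while at least $j$ sites are non-full. No token is evicted from a non-full site, so the non-full sites have together received at most $q$ tokens. Hence this site receives at most $q/j+1$ tokens through step 3. Summing over $j$ gives $O(q\log k)$. ∎

### 3.3 Interpreting the Dual Weights

**The offline cost of a stage:** View the complete stream $I_i$ as a multiset. Its *excess* $E_i$ contains each site $y$ with multiplicity $\max\{I_i(y)-b(y),0\}$. Define

$$W_i=\mathrm{OPT}(I_i)+\sum_{x\in E_i}\lambda_i(x).$$

Some optimal assignment of $I_i$ moves only the excess. Indeed, suppose a request leaves $y$ although $y$ has spare capacity or serves a request from elsewhere. Then we can keep it at $y$ and redirect the other request, if any, without increasing the cost.

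Fix a stage $i<h$ and such an assignment. It induces an injective map $o$ from the requests given to RM to the servers at cells. Put

$$\ell(r)=\delta(r,o(r)),\qquad V=\sum_r\ell(r).$$

Only excess requests can have $\ell(r)>0$. If one of them moves from $x$ to $y$, then (C1) and (2) give

$$\ell(r)\le d(x,y)+28\lambda_i(x)+28\lambda_i(y)\le29d(x,y)+56\lambda_i(x).$$

Therefore

$$V=O(W_i). \tag{3}$$

Overflow nodes always have free servers. So at all times $f(Q)\le3p(Q)$, and every request $r$ at $Q$ has $a(r)\le p(Q)$.

**Levels and leaders:** A request with $a(r)>0$ has *level* $\theta$ if $\theta$ is the power of two with $\theta<a(r)\le2\theta$. Process the requests of level $\theta$ in order of arrival. If a request is at distance less than $\theta/2$ from an existing *leader* of this level, add it to the group of one such leader. Otherwise its cell becomes a new leader, and it starts a new group. Leaders of the same level are at least $\theta/2$ apart.

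**Lemma 7.** *Let $Y$ be a leader of level $\theta$. For a request $r$ at a cell $X$, put $\rho(r)=\max\{\delta(X,Y),\theta\}$. Call $r$ relevant if $\rho(r)<8p(X)$ and $\rho(r)\le64k^2\ell(r)$. The group of $Y$ has at most*

$$2\sum_{r\text{ relevant}}\min\{1,\ 32\ell(r)/\rho(r)\}$$

*members.*

*Proof.* Take $M^*$ and $f$ just before the first member of the group arrives. At this time every free server is farther than $\theta$ from $Y$. For $\xi\in[\frac12,1]$, define

$$g(X)=f(X)+\theta/2-\xi\,\delta(X,Y),\qquad A=\{X:\ g(X)>0\}.$$

The set $A$ contains all members of the group, and it contains no free server. For $(r,s)\in M^*$, inequality (1) and $\xi\le1$ give $g(r)\ge g(s)$. Hence every server in $A$ is matched in $M^*$ to an earlier request in $A$.

It follows that, over the whole stream, the requests in $A$ outnumber the servers in $A$ by at least the size of the group. Call $r$ *cut* if $r\in A$ and $o(r)\notin A$. For every $\xi$, the number of cut requests is at least the size of the group.

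We next show that $A$ is local. For a cell $X\in A$, using $\theta<p(Y)$,

$$\tfrac12\delta(X,Y)<3p(X)+\tfrac12p(Y)\le\tfrac72p(X)+\tfrac1{200}\delta(X,Y).$$

Thus $\delta(X,Y)<8p(X)$, and then $\theta<p(Y)<2p(X)$. So every cut request has $\rho(r)<8p(X)$.

Now choose $\xi$ uniformly at random. Since $g$ is $4$-Lipschitz, a request $r$ at $X$ can be cut only if $0<g(X)\le4\ell(r)$. There are two cases.

- If $\delta(X,Y)\ge\theta/4$, this has probability at most $8\ell(r)/\delta(X,Y)\le32\ell(r)/\rho(r)$.
- If $\delta(X,Y)<\theta/4$, then $g(X)>\theta/4$. So $r$ can be cut only if $\ell(r)>\theta/16=\rho(r)/16$.

In both cases $r$ is cut with probability at most $\min\{1,32\ell(r)/\rho(r)\}$.

The values $\ell(r)$ and $\rho(r)$, and whether $r$ is cut, depend only on the cells of $r$ and $o(r)$. There are at most $k^2$ pairs of cells. By a union bound, with probability at least $1/2$ no request with $\rho(r)>64k^2\ell(r)$ is cut. On this event all cut requests are relevant. So the expected number of relevant cut requests is at least half the size of the group. ∎

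**Lemma 8.** *In stage $i<h$, the online matching of RM has cost $w(M)=O(K\log k)\,W_i$.*

*Proof.* By Lemma 3(b), $w(M)$ is at most $6$ times the sum, over all leaders, of level times group size. Apply Lemma 7, and collect the terms of one request $r$ at a cell $X$.

Classify the leaders for which $r$ is relevant by the power of two $R$ with $\rho(r)\le R<2\rho(r)$. Then $\theta\le R<16p(X)$ and $R<128k^2\ell(r)$. By Lemma 5, the levels of the leaders in class $R$ sum to

$$\sum_{\theta\le R}\theta\cdot O\big(K(1+\log(R/\theta))\big)=O(KR).$$

So $r$ contributes at most

$$O(K)\sum_{R<128k^2\ell(r)}\min\{R,\ell(r)\}=O(K\log k)\,\ell(r),$$

where both sums run over powers of two. Sum over $r$ and use (3). ∎

Call a cell *opened* if its sweeping rule ever creates a token. Different cells are opened at different times, but one optimal assignment pays for all of them.

**Lemma 9.** *In stage $i<h$, the opened cells have total path length $O(\mu)\,W_i$.*

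*Proof.* For $i=0$ all paths have length zero, so let $i\ge1$. For each excess request $r$, located at a site $x$, put mass $\ell(r)+\lambda_i(x)$ on $x$. By (3), the total mass is $O(W_i)$. We claim that every opened cell $Q$ has a radius $\rho_Q\ge\sigma(Q)$ such that $B(\hat Q,\rho_Q)$ has mass at least $\rho_Q/24$.

By Lemma 6, $Q$ either contains an excess request or receives an import. In the first case take $\rho_Q=6\sigma(Q)$. The claim then follows from (C1) and (2).

In the second case, take $M^*$ and $f$ just after an import into $Q$. Every request at $Q$ so far was matched in $M$ to a server at $Q$. So $Q$ has more used servers than requests, and $M^*$ has an edge $(r_0,s_0)$ with $s_0$ at $Q$ and $r_0$ at another cell.

Set $s_{j+1}=o(r_j)$, and let $r_{j+1}$ be the partner of $s_{j+1}$ in $M^*$. Stop at the first $j$ for which $s_{j+1}$ is free or equals $s_0$. Both maps are injective, so the process stops, and the requests $r_j$ are distinct. By (1) and the Lipschitz property,

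$$f(s_{j+1})-f(s_j)\ge\delta(r_j,s_j)-3\ell(r_j).$$

At the last server, $f$ is at most $f(s_0)$. Summing gives

$$\sum_j\delta(r_j,s_j)\le3\Lambda,\qquad\text{where }\Lambda=\sum_j\ell(r_j).$$

In particular, $\sigma(Q)\le\delta(r_0,s_0)\le3\Lambda$, and every $r_j$ is within $\delta$-distance $4\Lambda$ of $Q$. By (2), the sites of these requests lie in $B(\hat Q,24\Lambda)$. They carry mass at least $\Lambda$, so $\rho_Q=24\Lambda$ proves the claim.

Scan the balls $B(\hat Q,\rho_Q)$ in nonincreasing order of radius, and keep a ball if it is disjoint from those kept before. The kept radii sum to $O(W_i)$. For every opened cell there is a kept ball $B(x,\rho)$ such that the cell has scale at most $\rho$ and meets $B(x,2\rho)$. Apply (C3) to each of these doubled balls. ∎

## 4 Analysis for Arbitrary Metrics

We first show that a stage increases the offline cost by at most a constant factor. The quantities in this bound involve the offline matching of RM, which stays cheap even when its online matching does not.

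**Lemma 10.** *For $0\le i<h$, we have $W_{i+1}=O(W_i)$.*

*Proof.* Let $M^*$ be the final offline matching of stage $i$. By Lemma 3(a) and (3), $w(M^*)=O(W_i)$.

The outputs that do not come from overflow nodes respect the capacities. So $E_{i+1}$ is contained in the multiset of overflow outputs. Each overflow output $\hat Q$ corresponds to a separate edge of $M^*$ that ends at $Q^\dagger$. That edge has length at least $p(Q)=\lambda_{i+1}(\hat Q)/100$. Hence

$$\sum_{x\in E_{i+1}}\lambda_{i+1}(x)\le100\,w(M^*).$$

To bound $\mathrm{OPT}(I_{i+1})$, let $N(y)=\min\{I_i(y),b(y)\}$. An input at $y$ is served at $y$ unless $y$ is full. Therefore $I_i=N+E_i$ and $I_{i+1}=N+G$ for some multiset $G$ with $|G|=|E_i|$.

Replace each overflow node in $M^*$ by its cell. This gives a matching, of $\delta$-cost at most $w(M^*)$, between the cells of the elements of $I_i$ and those of $I_{i+1}$. By the triangle inequality, the common part $N$ can be cancelled without increasing the cost. We obtain a matching between $E_i$ and $G$ whose $\delta$-cost is at most $w(M^*)$.

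By (2) and (C1), a matched pair $x\in E_i$, $y\in G$, in cells $Q$ and $Q'$, satisfies $d(x,y)\le6\delta(Q,Q')+24\lambda_i(x)$. So

$$\mathrm{OPT}(I_{i+1})\le\mathrm{OPT}(I_i)+6w(M^*)+24\sum_{x\in E_i}\lambda_i(x)=O(W_i).\qquad∎$$

The *cost of a stage* is the total distance between its inputs and the corresponding outputs.

**Lemma 11.** *For $0\le i\le h$, stage $i$ costs $O(\mu+K\log^2k)\,W_i$.*

*Proof.* Let $i<h$. First consider an input in a cell $Q$ for which RM returns a server that is not at $Q$.

- If the server is at another cell or at another cell's overflow node, then by (2) the input moves at most $6$ times the length of its edge in $M$.
- If the server is at $Q^\dagger$, the input moves at most $6\sigma(Q)\le24\lambda_i(\hat Q)\le2400\,p(Q)$.

So these inputs cost $O(w(M))$ in total.

All other inputs are local requests. Let $q(Q)$ be the number of tokens of $Q$. An import into $Q$ has an edge in $M$ of length at least $\sigma(Q)$. So Lemma 6 and (C1) give

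$$\sum_Qq(Q)\sigma(Q)\le w(M)+4\sum_{x\in E_i}\lambda_i(x).$$

By Lemma 6 and (2), the local requests cost at most

$$\sum_{Q\text{ opened}}T(Q)+O(\log k)\,(w(M)+W_i).$$

Lemmas 8 and 9 now give the bound.

In stage $h$ there are $q\le|E_h|$ tokens, so $q\cdot\mathrm{diam}(S)\le2W_h$. If $q=0$, the stage costs nothing. Otherwise Lemma 6 bounds its cost by

$$2\mu\,\mathrm{diam}(S)+O(q\,\mathrm{diam}(S)\log k)=O(\mu+\log k)\,W_h.\qquad∎$$

*Proof of Theorem 1.* Moving the requests to their nearest sites costs at most $\mathrm{OPT}$. Since $\lambda_0=0$, it follows that $W_0=\mathrm{OPT}(I_0)\le2\,\mathrm{OPT}$. Lemma 10 gives $\sum_{i=0}^hW_i\le2^{O(h)}\mathrm{OPT}$. By the triangle inequality and Lemma 11, the algorithm costs at most

$$\mathrm{OPT}+O(\mu+K\log^2k)\sum_{i=0}^hW_i\ \le\ 2^{O(h)}\left(\mu+k^{1/h}\log^2k\right)\mathrm{OPT}.\qquad∎$$

*Proof of Corollary 2.* Take $h=\lceil2/\varepsilon\rceil$. Since $\log^2k=O(\varepsilon^{-2}k^{\varepsilon/2})$, Theorem 1 gives the ratio $2^{O(1/\varepsilon)}(\mu+k^\varepsilon)$. This is $2^{O(1/\varepsilon)}\mu$ when $\mu\ge k^\varepsilon$.

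The lower bound is that of [10], and we include the argument to cover capacities. Let $Y$ attain $\mu$, put $m=|Y|$, and choose $y_0\in Y$. First request each site $y$ exactly $b(y)$ times, except that the sites of $Y\setminus\{y_0\}$ are requested $b(y)-1$ times. These requests can be served at no cost, so a competitive algorithm serves each at its own site.

Now request $y_0$ again, and then keep requesting the site that the algorithm has just used, until all capacity is consumed. The algorithm pays for a path $y_0,y_1,\dots,y_{m-1}$ through $Y$. Its length is at least $\mathrm{TSP}(Y)-\mathrm{diam}(Y)\ge\mathrm{TSP}(Y)/2$. The offline solution sends the extra request at $y_0$ to $y_{m-1}$ and serves all others in place, at cost at most $\mathrm{diam}(Y)$. So the ratio is at least $\mu/2$. ∎
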